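\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{{\bf 1}}

\begin{document}
\title{A non-universal exponent for the maximal displacement of subcritical branching random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the rightmost position ever reached by a subcritical branching random walk whose reproduction law is resampled independently in each generation. We find the exact order of the annealed tail of $M$, for general reproduction point processes, with or without killing. According to the regime, $\PP(M>x)$ is of order $e^{-\gamma x}$, $x^{-1/2}e^{-\gamma x}$ or $x^{-\alpha}e^{-\gamma x}$. In the third regime the polynomial order was open, and Fu and Hong conjectured that $\alpha=3/2$. We prove instead that
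\[
\alpha=\frac\rho2+2\chi(\rho,r)<\frac32 ,
\]
where $\rho$ and $r$ are explicit parameters of the model and $\chi(\rho,r)$ is the decay exponent of the $\rho$-th moment of the probability that a Brownian motion stays above a quenched Brownian wall. The exponent is not universal: already for Gaussian steps it takes every value in $(2/3,3/2)$. The method also gives sharp annealed large deviation estimates for the maximum of a supercritical branching random walk in random environment.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $\xi=(\xi_n)_{n\ge1}$ be an i.i.d.\ sequence of random probability laws on the finite point measures on $\R$. Given the environment $\xi$, a branching random walk evolves as follows. Generation $0$ consists of one particle at the origin. Each particle of generation $n-1$ is replaced, independently of the others, by children whose displacements from their parent form a point process of law $\xi_n$.

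A particle $\omega$ has generation $|\omega|$ and position $V(\omega)$, and its ancestor in generation $j$ is $\omega_j$. We write $\PP_\xi$ for the quenched law and $\PP$ for the annealed law. When the initial particle is at $y$, the annealed law is $\PP_{\delta_y}$. Set
\[
R_n:=\max_{|\omega|=n}V(\omega),\qquad M_n:=\max_{k\le n}R_k,\qquad M:=\sup_{n\ge0}M_n .
\]
The maxima $M_n^{(0,\infty)}$ and $M^{(0,\infty)}$ of the process with killing are defined in the same way, using only particles with $V(\omega_j)>0$ for all $j\le|\omega|$.

The basic example is the \emph{product model}. The number of children in generation $n$ has a random law $F_n$ with mean $\mu_n$. The steps have a fixed law and are independent of the number of children. They are either independent among siblings, as in \cite{FH26}, or shared by siblings, as in \cite{HZ,NZ}. The model is subcritical if $\EE\log\mu_1<0$.

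In a constant environment the tail of $M$ is purely exponential. Neuman and Zheng \cite{NZ} proved that $e^{\gamma x}\PP(M\ge x)$ has a positive limit for a class of lattice steps. Hou and Zhang \cite{HZ} obtained the limit under optimal moment conditions. They also identified the speed at which a high level is reached, and treated the process with killing.

A random environment changes the picture. Fu and Hong \cite{FH26} studied the subcritical product model with centred integer steps bounded above by $1$, and divided it into three classes. They proved that $e^{\gamma x}\PP(M\ge x)$ converges in Class I and that $\sqrt x\,e^{\gamma x}\PP(M\ge x)$ converges in Class II. In Class III, which contains every model with $\EE\mu_1\ge1$, they showed that
\begin{equation}\label{FH}
c\,x^{-3/2}\le e^{\gamma x}\,\PP(M\ge x)\le C .
\end{equation}
In the remark following their Theorem 4 they conjectured that $x^{-3/2}$ is the true order. This would match the universal factor $n^{-3/2}$ in the survival probability of a weakly subcritical branching process in random environment \cite{ABKV,GKV}.

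This paper makes two contributions.
\begin{itemize}
\item[(i)] We determine the order of $\PP(M>x)$ in Class III (Theorem \ref{T1}). Neither side of \eqref{FH} is sharp. The true exponent lies strictly between $0$ and $3/2$ and varies continuously with the model (Theorem \ref{T2}). In particular the conjecture is false.
\item[(ii)] We obtain the order in all three classes for general point processes, so that the steps may be unbounded and may depend on the environment. We also locate the generation in which a high level is reached (Theorem \ref{T3}) and treat the process with killing (Theorem \ref{T4}).
\end{itemize}

\subsection{Main results}

Fix $\theta>0$ and $\rho\in(0,1]$, and put $\gamma:=\rho\theta$. For a point process $\mathcal L_n$ of law $\xi_n$, define
\[
\kappa_n:=\log\EE_\xi\sum_{z\in\mathcal L_n}e^{\theta z},\qquad K_n:=\sum_{j=1}^n\kappa_j,\qquad T(\omega):=K_{|\omega|}-\theta V(\omega).
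\]
For $|\omega|=n\ge1$, the size of the brood containing $\omega$ is measured by
\[
\eta(\omega):=\log^+\sum_{w\text{ child of }\omega_{n-1}}e^{T(\omega_{n-1})-T(w)}.
\]
Our first assumption is:
\begin{itemize}
\item[(A1)] $\kappa_1$ is almost surely finite and $\EE e^{\rho\kappa_1}=1$.
\end{itemize}
Let $\hP$ be the law of an i.i.d.\ sequence $(\xi_n,X_n,\eta_n)_{n\ge1}$ with
\[
\hE F(\xi_1,X_1,\eta_1)=\EE\Big[e^{\rho\kappa_1}\sum_{|\omega|=1}e^{-T(\omega)}F\big(\xi_1,V(\omega),\eta(\omega)\big)\Big],
\]
and let $\hP_\xi$ be its conditional law given $\xi$. Put $S_n:=X_1+\dots+X_n$ and $T_n:=K_n-\theta S_n$. We also assume:
\begin{itemize}
\item[(A2)] $\kappa_1$, $X_1$ and $\eta_1$ have finite moments of all orders under $\hP$.
\item[(A3)] $v:=\hE X_1>0$, and under $\hP$ the step $X_1$ is not a function of $\xi_1$.
\end{itemize}
Following \cite{FH26}, we distinguish three classes:
\[
\text{I: }\ \rho=1,\ \hE T_1<0;\qquad \text{II: }\ \rho=1,\ \hE T_1=0;\qquad \text{III: }\ \rho<1,\ \hE T_1=0 .
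\]
Throughout, (A1)--(A3) hold and the model belongs to one of these classes. Remark \ref{R1} shows that they exhaust the light-tailed subcritical product models. The share of the variance of $T_1$ that is due to the environment is
\[
r:=\frac{\widehat{\rm Var}(\hE_\xi T_1)}{\sigma^2}\in[0,1),\qquad\text{where }\sigma^2:=\widehat{\rm Var}(T_1).
\]

Let $W$ and $B$ be independent standard Brownian motions, and let $Y:=\sqrt r\,W+\sqrt{1-r}\,B$. For $\rho\in(0,1]$ and $r\in[0,1]$, define
\begin{equation}\label{chi}
\chi=\chi(\rho,r):=-\lim_{t\to\infty}\frac1{\log t}\log E\Big[P\Big(\min_{s\le t}Y_s\ge-1\,\Big|\,W\Big)^{\rho}\Big],
\qquad \alpha:=\frac\rho2+2\chi .
\end{equation}
The limit exists by Lemma \ref{LB}. We write $f\asymp g$ if $f/g$ stays between two positive constants for all large values of the variable.

\begin{theorem}\label{T1}
As $x\to\infty$,
\[
\PP(M>x)\asymp
\begin{cases}
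e^{-\gamma x}&\text{in Class I},\\
x^{-1/2}e^{-\gamma x}&\text{in Class II},\\
x^{-\alpha}e^{-\gamma x}&\text{in Class III}.
\end{cases}
\]
\end{theorem}

The next theorem describes the new exponent.

\begin{theorem}\label{T2}
The function $\chi$ is continuous on $(0,1]\times[0,1]$, with $\chi(\rho,0)=\rho/2$ and $\chi(\rho,1)=\chi(1,r)=1/2$. For $\rho,r\in(0,1)$,
\[
\frac\rho2<\chi(\rho,r)\le\frac{\rho}{2(1-r+r\rho)}<\frac12 .
\]
Hence, in Class III, $3\rho/2\le\alpha<1+\rho/2<3/2$, and $\alpha=3\rho/2$ only if $r=0$.
\end{theorem}

\begin{remark}\label{R1}\rm
Consider a product model with $\EE\log\mu_1\in(-\infty,0)$ and a centred non-degenerate step. Suppose that $\Lambda_e(t):=\log\EE\mu_1^t$ and the log-Laplace transform $\Lambda(t)$ of the step are finite for all $t>0$.
\begin{itemize}
\item[(i)] Maximize $\rho\theta$ over $\rho\in(0,1]$ and $\theta>0$, subject to $\Lambda_e(\rho)+\rho\Lambda(\theta)\le0$. The feasible set is non-empty and bounded, and the maximum $\gamma$ is attained where the constraint is tight. This gives (A1) and (A3). The optimal $\rho$ minimizes $t\mapsto\Lambda_e(t)+t\Lambda(\gamma/t)$ on $(0,1]$, and the derivative of this function at $\rho$ is $\hE T_1$. So the model lies in one of the three classes, which are those of \cite{FH26}. Moreover,
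\[
v=\Lambda'(\theta),\qquad r=\frac{\Lambda_e''(\rho)}{\Lambda_e''(\rho)+\theta^2\Lambda''(\theta)} .
\]
\item[(ii)] Let $\widetilde F:=\mu_1^{-2}\sum_k k(k-1)F_1(k)$. By Markov's inequality for the sum over the siblings, (A2) holds if $\EE[\mu_1^\rho(\log^+\widetilde F)^p]<\infty$ for all $p$. This covers Poisson, geometric and bounded offspring laws. The conjecture of \cite{FH26} fails for every such model in Class III.
\item[(iii)] Take standard Gaussian steps and Poisson offspring, with $\log\mu_1\sim N(-a,s^2)$ and $0<4a<3s^2$. This model is in Class III, with
\[
\theta=\sqrt{2a/3},\qquad \rho=\frac{4a}{3s^2},\qquad r=\frac2{2+\rho}.
\]
Theorem \ref{T2} gives $3\rho/2<\alpha\le(4+5\rho)/6$. By continuity, $\alpha$ takes every value in $(2/3,3/2)$ as $\rho$ ranges over $(0,1)$.
\end{itemize}
\end{remark}

We turn to the generation in which a high level is reached.

\begin{theorem}\label{T3}
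\begin{itemize}
\item[(i)] In all three classes, as $n\to\infty$, the probability $\PP(M_n>cn\mid M>cn)$ tends to $1$ if $0<c<v$, and to $0$ if $c>v$.
\item[(ii)] In Class III, for every $a>0$, uniformly in $|x-vn|\le a\sqrt n$,
\[
\PP(R_n>x)\asymp n^{-\alpha-1/2}e^{-\gamma x}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\rm
Subcriticality plays no role in the proofs, and part (ii) is also a large deviation theorem for supercritical walks. Let $\rho<1$, let $\kappa_1$ be finite and non-constant, and suppose that $\Phi:=\log\EE e^{\rho\kappa_1}$ is finite. Define $\hP$ with the weight $e^{\rho\kappa_1-\Phi}$. Assume (A2), that $\hE T_1=0$, and that $X_1$ is not a function of $\xi_1$. Subtracting $\Phi/\gamma$ from every displacement leaves $T$ and $\eta$ unchanged and produces a model in Class III. Therefore, with $v=\hE X_1$,
\[
\PP(R_n>vn)\asymp n^{-\alpha-1/2}e^{-(\gamma v-\Phi)n}.
\]
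\end{remark}

Killing affects neither the order of the tail nor the critical speed.

\begin{theorem}\label{T4}
In all three classes and for every $y>0$,
\[
\PP_{\delta_y}(M^{(0,\infty)}>x)\asymp\PP(M>x).
\]
Moreover, Theorem \ref{T3} (i) holds for $M_n^{(0,\infty)}$ and $M^{(0,\infty)}$ under $\PP_{\delta_y}$.
\end{theorem}

Our estimates hold up to constant factors. We do not prove that $x^\alpha e^{\gamma x}\PP(M>x)$ converges in Class III, and we have not tried to optimize (A2). For the step laws considered in \cite{FH26}, the results there for Classes I and II are sharper than ours.

\subsection{Discussion on the literature}

The study of $M$ for populations that die out goes back to Sawyer and Fleischman \cite{SF}. For critical branching random walks, Lalley and Shao \cite{LS} obtained a tail of order $x^{-2}$. In the subcritical case, besides \cite{HZ,NZ}, we mention the Cram\'er-type theorem of Jelenkovi\'c and Olvera-Cravioto \cite{JO} and the work of Hou \cite{Hou} on stretched exponential steps. A\"id\'ekon, Hu and Zindy \cite{AHZ} treated supercritical walks that die out because of killing. In a critical random environment, Fu and Hong \cite{FH25} proved that $\PP(M>x)\asymp x^{-2/3}$.

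The closest work in method concerns supercritical walks. Mallein and Mi\l o\'s \cite{MM1} showed that the conditional probability in \eqref{chi} is almost surely $t^{-\gamma_*(r)+o(1)}$, where $\gamma_*(r)>1/2$ for $r\in(0,1)$. In \cite{MM2} they deduced that the typical value of $R_n$ has a logarithmic correction with coefficient proportional to $1/2+2\gamma_*(r)$. Kriechbaum \cite{Kr} proved tightness for Gaussian steps, and W.~Hou \cite{WH} studied lower deviations.

Our $\alpha$ is a fractional-moment counterpart of $1/2+2\gamma_*(r)$. The almost sure estimates of \cite{MM1,MM2} do not determine it, since fractional moments can be carried by rare environments. The value $3\rho/2$ at $r=0$ agrees with the fractional moment exponents of Hu and Shi \cite{HS} for homogeneous walks.

\subsection{Proof strategies of the main results}

Here is the heuristic behind Class III. Given $\xi$, the probability that $R_n>x$ is roughly $\min(1,e^{K_n-\theta x}\pi_n)$, where $\pi_n$ is the quenched probability that $T$ makes a positive excursion of length $n$. The environment must therefore bring $K_n$ to $\theta x+\log(1/\pi_n)$, at a cost $e^{-\gamma x}\pi_n^\rho$. Cutting the excursion into three parts gives $\pi_n\approx q\,n^{-1/2}q^*$, where $q$ and $q^*$ are independent quenched persistence probabilities. Hence $\hE\pi_n^\rho\approx n^{-\rho/2-2\chi}$. For the survival problem without spatial motion, $\pi_n$ is essentially an indicator, so the power $\rho$ has no effect and one finds $3/2$.

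Section 2 studies the set function $A\mapsto\hE[\hP_\xi(A)^\rho]$, which is subadditive and is multiplicative over independent pieces. We estimate it for Brownian motion by the FKG inequality. We then pass to random walks by coupling on dyadic blocks, absorbing the coupling errors in a Cameron--Martin shift.

Section 3 treats Class III. For the upper bound we replace a particle above $x$ by a suitable ancestor. For the lower bound we use a quenched second moment estimate, at a level chosen as a function of the environment. Section 4 treats Classes I and II, and Section 5 proves Theorems \ref{T3} and \ref{T4}.

The tilt of the environment is that of \cite{FH26}, and the three-part decomposition follows \cite{MM2}. Curved barriers in second moment estimates go back to Bramson \cite{Br}. The scheme of proving an exponent up to constants for Brownian motion and then transferring it to random walks is modelled on the theory of intersection exponents \cite{LP}.

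\section{Properties of random walks above a random wall}

The letters $c$ and $C$ denote positive constants that may change from line to line. A bound involving $C_p$ holds for every $p>0$. If $U$ is a centred random walk whose steps have all moments, then the Doob and Rosenthal inequalities give
\begin{equation}\label{ros}
P\Big(\max_{j\le n}|U_j|\ge t\Big)\le C_p(\sqrt n/t)^p .
\end{equation}

Given a $\sigma$-field $\cE$, which represents the environment, put
\[
\cN(A):=E\big[P(A\mid\cE)^\rho\big].
\]
We take $\cE=\sigma(W)$ for Brownian events, and $\cE=\sigma(\xi)$ under $\hP$ for random walk events. Since $\rho\le1$, the function $\cN$ is monotone and countably subadditive, and
\begin{equation}\label{N1}
P(A)\le\cN(A)\le P(A)^\rho,\qquad \cN(A\cap A')\le P(A)^{\rho/2}P(A')^{\rho/2}.
\end{equation}
If $A$ and $A'$ depend on the increments, environment included, in disjoint time intervals, then $\cN(A\cap A')=\cN(A)\cN(A')$.

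\subsection{Brownian motion and the proof of Theorem \ref{T2}}

Let $\cA_t:=\{\min_{s\le t}Y_s\ge-1\}$ and $f(t):=\cN(\cA_t)$. By scaling, $\cN(\min_{s\le t}Y_s\ge-z)=f(t/z^2)$.

\begin{lemma}\label{LB}
The limit \eqref{chi} exists and lies in $[\rho/2,1/2]$. For $t\ge1$ and $a\ge0$,
\begin{gather}
c\,t^{-\chi}\le f(t)\le Ct^{-\chi},\label{f}\\
P(Y_1\ge a)f(t)\le\cN(\cA_t,\ Y_t\ge a\sqrt t)\le Ce^{-ca^2}f(t).\label{tail}
\end{gather}
The constants are uniform for $r\in[0,1]$ and for $\rho$ in compact subsets of $(0,1]$.
\end{lemma}

\begin{proof}
Given $W$, the events $\cA_t$ and $\{Y_t\ge a\sqrt t\}$ are increasing in $B$. Their conditional probabilities are increasing in $W$. Increasing functionals of a Brownian path are positively correlated \cite{Ba}. Using this twice gives
\[
\cN(\cA_t,\ Y_t\ge a\sqrt t)\ge f(t)\,\cN(Y_t\ge a\sqrt t),
\]
and the lower bound in \eqref{tail} follows from \eqref{N1}.

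Take $a=1$, and require in addition that $Y-Y_t\ge-\sqrt t$ on $[t,st]$. This yields
\begin{equation}\label{super}
f(st)\ge cf(s)f(t),\qquad s,t\ge1 .
\end{equation}
Since $f(s)\ge P(\cA_s)\ge cs^{-1/2}$ and $f\le1$, it follows that
\begin{equation}\label{back}
f(t/s)\le C\sqrt s\,f(t),\qquad s,t\ge1 .
\end{equation}

Let $a\ge1$ and $c_0=1-2^{-1/4}$. If $Y_t\ge a\sqrt t$, then for some $j\ge0$ the increment of $Y$ over $[t2^{-j-1},t2^{-j}]$ is at least $c_0a\sqrt t\,2^{-j/4}$. By \eqref{N1} and \eqref{back},
\[
\cN(\cA_t,\ Y_t\ge a\sqrt t)\le\sum_{j\ge0}f(t2^{-j-1})\exp\big(-\rho c_0^2a^22^{j/2}\big)\le Ce^{-ca^2}f(t).
\]
For $a<1$ this bound is trivial, so \eqref{tail} is proved.

For $s\ge2$, decompose $\cA_{st}$ according to the integer $i\ge1$ with $(i-1)\sqrt t\le1+Y_t<i\sqrt t$. By \eqref{tail} and \eqref{back},
\begin{equation}\label{sub}
f(st)\le C\sum_{i\ge1}e^{-ci^2}f(t)\,f\Big(\frac s{2i^2}\Big)\le Cf(s)f(t).
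\end{equation}
The final bound also holds for $1\le s\le2$. Thus $f$ is monotone, $cf$ is supermultiplicative and $Cf$ is submultiplicative. By Fekete's lemma the limit \eqref{chi} exists and $cf(t)\le t^{-\chi}\le Cf(t)$. Finally, \eqref{N1} gives $\rho/2\le\chi\le1/2$.
\end{proof}

In particular, for all $z,t>0$,
\begin{equation}\label{z}
\cN\Big(\min_{s\le t}Y_s\ge-z\Big)\le Cz^{2\chi}t^{-\chi}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The minimum of $Y$ on $[0,t]$ has no atom. So $Z_t:=P(\cA_t\mid W)$ is continuous in $r$ in $L^1$, and $f(t)$ is continuous in $(\rho,r)$. By \eqref{f}, $\chi$ is a locally uniform limit of the functions $-\log f(t)/\log t$, hence is continuous. The boundary values follow from $P(\cA_t)\asymp t^{-1/2}$.

Let $\rho,r\in(0,1)$ and $p=1-r(1-\rho)$. Borell's reverse hypercontractive inequality \cite{Bo} states that
\[
E\big[E(F(Y)\mid W)^\rho\big]^{1/\rho}\ge E\big[F(Y)^p\big]^{1/p}
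\]
for every non-negative function $F$ of finitely many coordinates. Approximating $\cA_t$ by its versions at dyadic times, we get $f(t)\ge P(\cA_t)^{\rho/p}$. Hence $\chi\le\rho/(2p)$, which is less than $1/2$.

Suppose that $\chi=\rho/2$, and put $\zeta_t=Z_t/EZ_t$. Then $E\zeta_t^\rho\ge c$ by \eqref{f}. On the other hand, $\zeta_t\to0$ almost surely, because $Z_t=t^{-\gamma_*(r)+o(1)}$ with $\gamma_*(r)>1/2$ \cite[Theorem 1.1]{MM1}. The variables $\zeta_t^\rho$ are bounded in $L^{1/\rho}$, so $E\zeta_t^\rho\to0$. This is a contradiction.
\end{proof}

\subsection{Persistence of the random walk}

For the rest of this section the model is in Class II or III. Then $T_n$ and $\bar K_n:=K_n-\theta vn$ are centred under $\hP$.

\begin{lemma}\label{LC}
For each $N\ge1$ one can construct $(\xi_j,X_j,\eta_j)_{j\le N}$ with law $\hP$, the Brownian motions $W$ and $B$, and a $\sigma$-field $\cE$ on one probability space, so that:
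\begin{itemize}
\item[(i)] $\xi$ and $W$ are $\cE$-measurable, $B$ is independent of $\cE$, and the law of $(X_j,\eta_j)_{j\le N}$ given $\cE$ is $\hP_\xi$;
\item[(ii)] $\big\|\sup_{s\le N}|T_{\lfloor s\rfloor}-\sigma Y_s|\big\|_p\le C_pN^{2/7}$.
\end{itemize}
\end{lemma}

\begin{proof}
Skorokhod's embedding represents a centred variable $Z$ as the value of a Brownian motion at its exit time $\tau$ from an independent random interval. The law of the interval depends measurably on the law of $Z$. Moreover $E\tau=EZ^2$, and $E\tau^p\le C_pE|Z|^{2p}$ for $p\ge1$; see \cite[Appendix I]{HH}.

Put $a_j=\hE_\xi(T_j-T_{j-1})$. Embed $a_1,\dots,a_N$ successively in $\sigma\sqrt r\,W$, omitting this step if $r=0$. Draw each $\xi_j$ from its conditional law given $a_j$. Let $\cE$ be generated by $W$ and all the variables used so far.

Given $\cE$, embed the conditionally centred variables $T_j-T_{j-1}-a_j$ successively in $\sigma\sqrt{1-r}\,B$, using fresh randomization. This determines the $X_j$. Finally, draw $\eta_j$ from its conditional law given $(\xi_j,X_j)$. Then (i) holds.

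In each embedding the stopping times $\tau_j$ form, unconditionally, a random walk whose steps have mean one and all moments. By \eqref{ros}, $\max_{j\le N}|\tau_j-j|\le N^{0.51}$ outside an event of probability $C_pN^{-p}$. Outside another such event, $W$ and $B$ oscillate by at most $N^{0.26}$ on every subinterval of $[0,3N]$ of length $2N^{0.51}$. The supremum in (ii) has $L^p$ norm at most $C_pN$, so the Cauchy--Schwarz inequality gives (ii).
\end{proof}

Let $s_k=2^k-1$, and call $J_k=[s_k,s_{k+1}]$ the $k$-th block, for $k\ge0$. Apply Lemma \ref{LC} independently on each block with $N=2^k$. Concatenate the walks, and the Brownian paths restricted to $[0,2^k]$. Let $\cE$ be generated by the $\sigma$-fields of all the blocks. By Lemma \ref{LC} (i), the resulting $\cN$ agrees with both earlier definitions, and it is multiplicative over disjoint sets of blocks. Put
\[
e_k:=\sup_{s\in J_k}\big|T_{\lfloor s\rfloor}-T_{s_k}-\sigma(Y_s-Y_{s_k})\big|,\qquad b_k:=|B_{s_{k+1}}-B_{s_k}| .
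\]

An unlikely event in one block remains unlikely under the persistence constraint.

\begin{lemma}\label{LD}
If $t\ge\max(1,s_k)$ and $D$ is determined by the $k$-th block, then
\[
\cN(\cA_t\cap D)\le CP(D)^{\rho/2}t^{-\chi}.
\]
\end{lemma}

\begin{proof}
Let $i$ and $j$ be the least positive integers with $1+Y_{s_k}\le i2^{k/2}$ and $|Y_{s_{k+1}}-Y_{s_k}|\le j2^{k/2}$. We decompose according to $(i,j)$.

By \eqref{tail}, the blocks before $J_k$ contribute at most $Ce^{-ci^2}2^{-k\chi}$. By \eqref{N1}, the block $J_k$ contributes at most $CP(D)^{\rho/2}e^{-cj^2}$. The later blocks contribute at most $C(i+j)2^{k\chi}t^{-\chi}$: this follows from \eqref{z} if $s_{k+1}\le t/2$, and is trivial otherwise. Summing over $i$ and $j$ gives the claim.
\end{proof}

We also need a consequence of the Cameron--Martin formula. Let $g$ be continuous and linear on each block, with $g(0)=0$ and $|g'|\le a2^{-2k/3}$ on $J_k$. Let $\Gamma$ be a set of pairs of paths on which $b_k\le a2^{3k/5}$ for every block where $g'\ne0$. On $\Gamma$,
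\[
\Big|\int g'\,dB\Big|+\int (g')^2\,ds\le a^2\sum_{k\ge0}\big(2^{-k/15}+2^{-k/3}\big).
\]
So the Cameron--Martin density is bounded above and below on $\Gamma$. Applying the formula given $W$, we obtain
\begin{equation}\label{CM}
c_a\,\cN\big((W,B)\in\Gamma\big)\le\cN\big((W,B+g)\in\Gamma\big)\le C_a\,\cN\big((W,B)\in\Gamma\big).
\end{equation}

For a constant $L$, let $G_n$ be the event that
\begin{equation}\label{G}
\begin{gathered}
T_j\ge j^{1/3}-L,\qquad |T_j|+|\bar K_j|\le L+j^{2/3},\qquad \eta_j\le L+j^{1/4}\qquad(1\le j\le n),\\
\sqrt n\le T_n\le L\sqrt n,\qquad |\bar K_n|\le L\sqrt n .
\end{gathered}
\end{equation}

\begin{lemma}\label{LP}
\begin{itemize}
\item[(i)] For all $z,n\ge1$, we have $\cN(T_j\ge-z-j^{1/3}\text{ for all }j\le n)\le Czn^{-\chi}$.
\item[(ii)] There is an $L\ge1$ such that $\cN(G_n)\ge cn^{-\chi}$ for all large $n$.
\end{itemize}
Both statements also hold with $-T$ in place of $T$.
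\end{lemma}

\begin{proof}
The argument applies equally to $-T$, which has the same $\sigma$ and $r$. Define $I$ by $s_I<n\le s_{I+1}$. Let $h$ be continuous, with $h(0)=0$ and slope $2^{-2k/3}$ on $J_k$. Then $cs^{1/3}\le h(s)\le Cs^{1/3}$ for $s\ge1$.

(i) Call the $k$-th block bad if $e_k>2^{k/3}$ or $b_k>2^{3k/5}$. This has probability at most $C_p2^{-pk}$. Let $k\le I+1$ be the least index such that none of the blocks $k,\dots,I$ is bad. Then the event $D_k$ that block $k-1$ is bad occurs, where $D_0$ denotes the sure event.

Suppose that the event in (i) occurs and that $i-1\le|T_{s_k}|<i$. Adding the coupling errors, we find constants $a_1,C_1\ge1$ such that, with $w=C_1(z+i+2^k)$,
\[
Y_s-Y_{s_k}\ge-w-a_1\big(h(s)-h(s_k)\big)\quad(s_k\le s\le n),\qquad b_l\le2^{3l/5}\quad(k\le l\le I).
\]
This event depends only on the blocks from $k$ on, and its $\cN$-value is at most $Cwn^{-\chi}$. Indeed, if $s_k>n/2$ the bound is trivial. Otherwise, apply \eqref{CM} with $g'=a_1h'/\sqrt{1-r}$ on the blocks $k,\dots,I$ and $g'=0$ elsewhere, and then apply \eqref{z}.

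By \eqref{N1} and \eqref{ros},
\[
\cN\big(D_k,\ |T_{s_k}|\ge i-1\big)\le CP(D_k)^{\rho/2}(2^k/i)^3 .
\]
So the left side of (i) is at most
\[
Cn^{-\chi}\sum_{k\ge0}\sum_{i\ge1}(z+i+2^k)\,P(D_k)^{\rho/2}(2^k/i)^3\le Czn^{-\chi}.
\]

(ii) By \eqref{tail}, $\cN(\cA_n,\ \sigma Y_n\ge2\sqrt n)\ge cn^{-\chi}$. By Lemma \ref{LD} and subadditivity, a bound of this form survives if we add the conditions $b_k\le a2^{3k/5}$ for $k\le I$, provided that $a$ is large. Choose $a_2$ so that
\[
\sigma a_2h(j)\ge j^{1/3}+\sum_{k:\,s_k<j}2^{k/3}\qquad\text{for all }j\ge1 .
\]
Apply \eqref{CM} with $g=-a_2h/\sqrt{1-r}$ on $[0,s_{I+1}]$ and $g$ constant afterwards. We find that
\[
\cA':=\big\{Y_s\ge a_2h(s)-1\text{ for all }s\le n,\ \ \sigma Y_n\ge2\sqrt n\big\}\subset\cA_n
\]
satisfies $\cN(\cA')\ge c_1n^{-\chi}$.

For $\lambda\ge1$ and $k\le I$, let $D'_k$ be the event that at least one of the following holds:
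\begin{gather*}
e_k>\lambda2^{3k/10},\qquad \max_{s_k<j\le s_{k+1}}\eta_j>\lambda2^{k/5},\\
\max_{j\in J_k}\big(|T_j-T_{s_k}|+|\bar K_j-\bar K_{s_k}|\big)>\lambda2^{k/2+\min(k,I-k)/10}.
\end{gather*}
Lemma \ref{LC} (ii), (A2) and \eqref{ros} give $\sum_{k\le I}P(D_k')^{\rho/2}\le C/\lambda$, uniformly in $I$. By Lemma \ref{LD}, we can fix $\lambda$ so that
\[
\cN\Big(\cA'\setminus\bigcup_{k\le I}D_k'\Big)\ge\frac{c_1}2\,n^{-\chi}.
\]
On this event, for $1\le j\le n$,
\[
|T_j-\sigma Y_j|\le\lambda\sum_{k:\,s_k<j}2^{3k/10},\qquad \eta_j\le\lambda j^{1/5},\qquad |T_j|+|\bar K_j|\le C\lambda j^{3/5}.
\]
Also $|T_n|+|\bar K_n|\le C\lambda\sqrt n$. These bounds and the choice of $a_2$ imply \eqref{G} for a suitable $L$ and all large $n$.
\end{proof}

\subsection{Local estimates}

Put $Q_m:=\sup_{b}\hP_\xi(T_m\in[b,b+1])$, which is a function of $\xi_1,\dots,\xi_m$.

\begin{lemma}\label{LL}
\begin{itemize}
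\item[(i)] There is a $C_0$ such that $\hP(Q_m>C_0m^{-1/2})\le Ce^{-cm}$.
\item[(ii)] For every interval $J$ of length one, $\hP(K_m\in J)\le Cm^{-1/2}$ and
\[
\sum_{m\ge0}\big(\hP(K_m\in J)+\hP(S_m\in J)\big)\le C .
\]
\item[(iii)] There is a $d>0$ with the following property. For every $A\ge1$ there is a $c>0$ such that, for all large $m$, all $a,b\in[\sqrt m/2,A\sqrt m]$ and all $|k|\le A\sqrt m$,
\[
\hP\Big(a+\min_{j\le m}T_j\ge\tfrac14\sqrt m,\ \ a+T_m\in[b-d,b),\ \ \bar K_m\in[k,k+d]\Big)\ge\frac cm .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\delta\in(0,1]$ put $\beta_j=1-\sup_b\hP_\xi(T_j-T_{j-1}\in[b,b+\delta])$. By (A3), $\hE\beta_1>0$ if $\delta$ is small. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Pe} gives $Q_m\le C_\delta(\beta_1+\dots+\beta_m)^{-1/2}$. Now apply Hoeffding's inequality to the i.i.d.\ variables $\beta_j\in[0,1]$.

(ii) Since $\hE\kappa_1=\theta v>0$, (A1) shows that $\kappa_1$ is not constant. So the first bound also follows from the Kolmogorov--Rogozin inequality. The second is the usual bound on the renewal measure of a walk with positive drift.

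(iii) The walk $Z_j=(T_j,\bar K_j)$ has a non-degenerate covariance, because $\kappa_1$ is a non-constant function of $\xi_1$ and $T_1$ is not a function of $\xi_1$.

Take a real Schwartz function $\varphi$ on $\R^2$ with $|\varphi|\le1$ and $\varphi(0)\neq0$, whose Fourier transform is supported in a small ball around $0$. For large $d$, the function $g(z)=(1-4|z|^2/d^2)\varphi(z)^2$ has positive integral, and $g(z)\le\ind_{\{|z|<d/2\}}$. If the ball is small enough, Fourier inversion gives
\[
m\,\hE g(Z_m-z)=\mathfrak n(z/\sqrt m)\int g+o(1)
\]
uniformly in $z$, where $\mathfrak n$ is the limiting Gaussian density. The same holds for $\varphi^2$. Hence, for large $m$, the probability that $Z_m$ lies in a square of side $d$ is at most $C_2/m$. It is at least $c_2/m$ if the centre of the square is within $2\sqrt m$ of the origin.

Let $m'=\lfloor\varepsilon m\rfloor$, with $\varepsilon<1/400$. By Donsker's theorem, with probability at least $c(\varepsilon,A)>0$, the walk $a+T$ stays above $\sqrt m/3$ up to time $m-m'$ and $|Z_{m-m'}-(b-a,k)|\le\sqrt{m'}$. From such a point, the last $m'$ steps end in the target square with probability at least $c_2/m'$.

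If these last steps cross the barrier, then $T$ oscillates by at least $\sqrt m/10$ during one of their two halves. This has probability at most $C\varepsilon$. Given that half, the other half brings the walk into the square with probability at most $C/m'$. So the last $m'$ steps succeed with probability at least $(c_2-C\varepsilon)/m'$, and we choose $\varepsilon$ small.
\end{proof}

\section{Proof of Theorem \ref{T1} in Class III: tail probability of $M$}

We use the many-to-one formula (see \cite{MM2,Shi}) and the change of environment. For non-negative $F$,
\begin{gather}
\EE_\xi\sum_{|\omega|=n}F\big(V(\omega_j),\eta(\omega_j);\,j\le n\big)=\hE_\xi\big[e^{T_n}F(S_j,\eta_j;\,j\le n)\big],\label{mto}\\
\EE F(\xi_1,\dots,\xi_n)=\hE\big[e^{-\rho K_n}F(\xi_1,\dots,\xi_n)\big].\label{tilt}
\end{gather}
The process $\sum_{|\omega|=n}e^{-T(\omega)}$ is a non-negative $\PP_\xi$-martingale of mean one. By Doob's inequality,
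\begin{equation}\label{doob}
\PP_\xi\big(T(\omega)\le u\text{ for some }\omega\big)\le\min(1,e^u),\qquad u\in\R .
\end{equation}
Put $u_n:=K_n-\theta x$. A particle $\omega$ of generation $n$ lies above $x$ exactly when $T(\omega)<u_n$.

\subsection{The upper bound}

For integers $k,i\ge0$, set $u=u_{k+i}-i^{1/3}$. Let $\cB(k,i)$ be the event that some $\omega$ of generation $k$ satisfies
\[
T(\omega)<u,\qquad T(\omega_{k-j})-T(\omega)\ge-j^{1/3}\quad\text{for all }j\le k .
\]
We claim that
\begin{equation}\label{cover}
\{R_n>x\}\subset\bigcup_{k+i=n}\cB(k,i).
\end{equation}
Indeed, let $|w|=n$ and $V(w)>x$, and choose $k\le n$ to minimize $T(w_k)+(n-k)^{1/3}$. Then $T(w_k)+(n-k)^{1/3}\le T(w)<u_n$. Also,
\[
T(w_{k-j})-T(w_k)\ge(n-k)^{1/3}-(n-k+j)^{1/3}\ge-j^{1/3}.
\]
So $\omega=w_k$ has the required properties.

By \eqref{tilt}, every event $\cB$ determined by the first $k+i$ generations and their environment satisfies
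\begin{equation}\label{weight}
\PP(\cB)=e^{-\gamma x-\rho i^{1/3}}\,\hE\big[e^{-\rho u}\,\PP_\xi(\cB)\big].
\end{equation}
Let $\psi(t):=\min(e^{-\rho t},e^{(1-\rho)t})$. This function decays exponentially in both directions, because $\rho<1$. For $a,b>0$,
\begin{equation}\label{psi}
e^{-\rho u}\min(a,be^u)=a^{1-\rho}b^\rho\,\psi\big(u+\log(b/a)\big).
\end{equation}

\begin{lemma}\label{LU}
In Class III, for large $x$,
\[
\PP(M>x)\le Cx^{-\alpha}e^{-\gamma x},\qquad \sup_n\PP(R_n>x)\le Cx^{-\alpha-1/2}e^{-\gamma x}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\lfloor x/(6v)\rfloor$. First consider $k<3\ell$. By \eqref{doob} and \eqref{weight},
\[
\PP(\cB(k,i))\le e^{-\gamma x-\rho i^{1/3}}\,\hE\psi(u).
\]
If $i\le x/(4v)$, then $\hE K_{k+i}\le3\theta x/4$, so $\hE\psi(u)\le C_px^{-p}$ by \eqref{ros}. For larger $i$ we use $\psi\le1$. Thus
\begin{equation}\label{small}
\sum_{k<3\ell}\sum_{i\ge0}\PP(\cB(k,i))\le C_px^{-p}e^{-\gamma x}.
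\end{equation}

Now let $k=2\ell+m$ with $m\ge\ell$. For an integer $z\ge1$, let $\cB(k,i,z)$ be the part of $\cB(k,i)$ on which $\min_{|w|\le k}T(w)\in(-z,1-z]$. These parts cover $\cB(k,i)$. Define
\[
q:=\hP_\xi(T_j\ge-z\text{ for }j\le\ell),\qquad q^*:=\hP_\xi(T_{k-j}-T_k\ge-j^{1/3}\text{ for }j\le\ell),
\]
and let $Q$ be the variable $Q_m$ computed from the middle environment $\xi_{\ell+1},\dots,\xi_{\ell+m}$.

Given the first and last $\ell$ steps, $T_k$ falls in any unit interval with $\hP_\xi$-probability at most $Q$. Sum over the intervals $[u-t-1,u-t)$ for integers $t\ge0$. Then \eqref{mto} and \eqref{doob} give
\[
\PP_\xi\big(\cB(k,i,z)\big)\le\min\big(e^{1-z},\ 2e^uq\,Q\,q^*\big).
\]

On the event $\{Q\le C_0\ell^{-1/2}\}$, apply \eqref{psi} with $a=e^{1-z}$ and $b=2C_0\ell^{-1/2}qq^*$; there is nothing to bound if $b=0$. The argument of $\psi$ is $(K_{\ell+m}-K_\ell)+U$, where $(q,q^*,U)$ is independent of the middle environment and has a law that does not depend on $m$. The complementary event has probability at most $Ce^{-cm}$ by Lemma \ref{LL} (i), and there we take $b=2$. With $\Psi_m(t):=\hE\psi(K_m+t)$, equation \eqref{weight} yields
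\begin{equation}\label{main}
\PP\big(\cB(2\ell+m,i,z)\big)\le Ce^{-\gamma x-\rho i^{1/3}-(1-\rho)z}\Big(\ell^{-\rho/2}\,\hE\big[(qq^*)^\rho\Psi_m(U)\big]+e^{-cm}\Big).
\end{equation}

The variables $q$ and $q^*$ are independent. Lemma \ref{LP} (i), for $T$ and for $-T$, gives $\hE(qq^*)^\rho\le Cz\ell^{-2\chi}$. By Lemma \ref{LL} (ii), uniformly in $t$,
\[
\sum_m\Psi_m(t)\le C,\qquad \Psi_m(t)\le Cm^{-1/2}.
\]
To bound $\PP(M>x)$, sum \eqref{main} over $m$, $i$ and $z$, using the first estimate. To bound $\PP(R_n>x)$, sum over $i$ and $z$ with $m=n-i-2\ell\ge\ell$, using the second. Together with \eqref{cover} and \eqref{small}, this proves the lemma.
\end{proof}

\subsection{The lower bound}

Fix $L$ so that Lemma \ref{LP} (ii) holds for both $T$ and $-T$. Fix $y_0>0$ such that $\theta vj-L-j^{2/3}>-\theta y_0$ for all $j\ge0$. Let $\cS_n(x)$ be the event that some $\omega$ of generation $n$ has $V(\omega)>x$ and $V(\omega_j)>-y_0$ for all $j\le n$. Put $\cS(x):=\bigcup_n\cS_n(x)$.

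\begin{lemma}\label{Llow}
In Class III, fix $a>0$ and let $\mathcal I=\{n:|x-vn|\le a\sqrt x\}$. For large $x$ there are events $E_n$, $n\in\mathcal I$, depending only on the environment, such that
\[
\sum_{n\in\mathcal I}\ind_{E_n}\le C,\qquad \PP\big(E_n\cap\cS_n(x)\big)\ge cx^{-\alpha-1/2}e^{-\gamma x}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\lfloor x/(3v)\rfloor$. For $n\in\mathcal I$ write $n=2\ell+m$, so that $m=\ell+O(\sqrt\ell)$.

\medskip\noindent\emph{Step 1: the two ends.} Define
\[
q:=\hP_\xi(G_\ell),\qquad q^{(j)}:=\hP_\xi\big(T_t-T_j\ge-2L-j\text{ for }j\le t\le\ell\big),\qquad \bar q:=\sum_{j=0}^\ell e^{-j^{1/4}}q^{(j)}.
\]
We have $\hE(q^{(j)})^\rho\le C(1+j)\ell^{-\chi}$. This follows from Lemma \ref{LP} (i) if $j\le\ell/2$, and is trivial otherwise. Hence $\hE\bar q^{\,\rho}\le C\ell^{-\chi}$.

Let $H:=\{\bar q\le L_1q\}$. Then $\hE[q^\rho;H^c]\le CL_1^{-\rho}\ell^{-\chi}$. By Lemma \ref{LP} (ii), for a large constant $L_1$,
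\begin{equation}\label{H1}
\hE[q^\rho;H]\ge c\,\ell^{-\chi}.
\end{equation}
Since $q^{(\ell)}=1$, on $H$ we have
\begin{equation}\label{H2}
q^{(j)}\le L_1e^{j^{1/4}}q\quad(0\le j\le\ell),\qquad q\ge e^{-\ell^{1/4}}/L_1 .
\end{equation}

Read the steps backwards from time $n$, and put
\begin{equation}\label{rev}
T_j^*:=T_{n-j}-T_n,\qquad K_j^*:=K_n-K_{n-j},\qquad \eta_j^*:=\eta_{n-j+1}.
\end{equation}
Together with the reversed environment, this has the law of $(-T,K,\eta)$. Let $G_n^*$, $q_n^*$, $q_n^{*(j)}$ and $H_n^*$ be the objects $G_\ell$, $q$, $q^{(j)}$ and $H$ built from \eqref{rev}. They depend only on the last $\ell$ steps, and they satisfy \eqref{H1} and \eqref{H2} as well. On $H\cap H_n^*$ define
\[
\lambda_n:=\log\frac{\sqrt\ell}{q\,q_n^*}.
\]
By \eqref{H2}, $0\le\lambda_n\le3\ell^{1/4}$ for large $x$.

\medskip\noindent\emph{Step 2: the events $E_n$.} Let $Q$ be the variable $Q_m$ computed from the middle environment, and take $d$ from Lemma \ref{LL} (iii). Set
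\[
E_n:=H\cap H_n^*\cap\{Q\le C_0m^{-1/2}\}\cap\{\lambda_n\le u_n\le\lambda_n+d\}.
\]
Suppose that $E_n$ and $E_{n-i}$ both occur, with $n,n-i\in\mathcal I$ and $i\ge1$. For large $x$ we have $i\le\ell$. On $G_{n-i}^*$, the walk \eqref{rev} satisfies $T_t^*-T_i^*\ge-L$ for $i\le t\le\ell$. Hence
\[
q_{n-i}^*\le q_n^{*(i)}\le L_1e^{i^{1/4}}q_n^*,
\]
and therefore
\[
K_n-K_{n-i}=u_n-u_{n-i}\le\lambda_n-\lambda_{n-i}+d\le i^{1/4}+\log L_1+d .
\]
On the other hand, $q_n^*>0$ and $K$ is a function of the environment, so \eqref{G} forces
\[
K_n-K_{n-i}\ge\theta vi-L-i^{2/3}.
\]
Thus $i\le C$, which proves the first assertion.

\medskip\noindent\emph{Step 3: the quenched second moment.} Let $\Gamma_n$ be the intersection of $G_\ell\cap G_n^*$ with the event that
\begin{equation}\label{mid}
T_n\in[\lambda_n-d,\lambda_n),\qquad\text{and}\qquad T_j\ge\tfrac14\sqrt m,\ \ \eta_j\le\ell^{1/4},\ \ S_j\ge0\quad(\ell<j\le n-\ell).
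\end{equation}
Fix $\xi\in E_n$. Let $N$ count the particles of generation $n$ whose ancestral line satisfies the conditions of $\Gamma_n$.

A counted particle has $T(\omega)<u_n$, so it lies above $x$. Its line stays above $-y_0$. During the first $\ell$ steps this follows from $\theta S_j\ge\theta vj-L-j^{2/3}$, and in the middle it follows from \eqref{mid}. During the last $\ell$ steps it follows from
\[
\theta(S_n-S_{n-j})=K_j^*+T_j^*\le\theta v\ell+L+\ell^{2/3}<\theta x .
\]
So $\{N\ge1\}\subset\cS_n(x)$. By \eqref{mto},
\[
\EE_\xi N\ge e^{\lambda_n-d}\,\hP_\xi(\Gamma_n).
\]

Let $\omega$ be a counted particle, and condition on the broods containing $\omega_1,\dots,\omega_n$. The siblings of these ancestors start independent branching random walks. By \eqref{mto}, a sibling $w$ of $\omega_j$ has on average at most $e^{\lambda_n-T(w)}\pi_j$ counted descendants, itself included, where
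\[
\pi_j=(d+1)\,q^{(j)}Q\,q_n^*\quad\text{for }j\le\ell,\qquad \pi_j=1\quad\text{for }j>\ell .
\]
Indeed, for $j\le\ell$ a counted line through $w$ has $T(w)\le L+j$, stays above $-L$ until time $\ell$, satisfies $G_n^*$, and ends in an interval of length $d$.

Summing over the siblings, the conditional mean of $N-1$ is at most
\[
\sum_{j=1}^n\pi_j\exp\big(\lambda_n+\eta(\omega_j)-T(\omega_{j-1})\big).
\]
We bound the terms in three ranges.
\begin{itemize}
\item For $j\le\ell$, \eqref{H2} gives $e^{\lambda_n}\pi_j\le Cq^{(j)}/q\le Ce^{j^{1/4}}$. By \eqref{G}, the term is at most $C\exp(2j^{1/4}-(j-1)^{1/3})$.
\item For $\ell<j\le n-\ell$, the term is at most $\exp(4\ell^{1/4}-\sqrt m/4)$.
\item For $j=n-i+1$ with $1\le i\le\ell$, we have $T(\omega_{j-1})\ge\lambda_n-d+i^{1/3}-L$. The term is at most $C\exp(i^{1/4}-i^{1/3})$.
\end{itemize}
The sum is bounded, so $\EE_\xi N^2\le C\,\EE_\xi N$. By the Cauchy--Schwarz inequality,
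\begin{equation}\label{quenched}
\PP_\xi(\cS_n(x))\ge c\,e^{\lambda_n}\,\hP_\xi(\Gamma_n)\qquad\text{on }E_n .
\end{equation}

\medskip\noindent\emph{Step 4: averaging over the environment.} On $E_n$ we have $e^{-\rho K_n}\ge ce^{-\gamma x-\rho\lambda_n}$. So \eqref{tilt} and \eqref{quenched} give
\begin{equation}\label{ann}
\PP\big(E_n\cap\cS_n(x)\big)\ge c\,e^{-\gamma x}\,\hE\big[e^{(1-\rho)\lambda_n};\,E_n\cap\Gamma_n\big].
\end{equation}
Condition on the first and last $\ell$ steps, environment included, and suppose that $H\cap G_\ell\cap H_n^*\cap G_n^*$ occurs. This fixes $\lambda_n$. The conditions on $u_n$ and $T$ in $E_n\cap\Gamma_n$ then say that the middle steps realize the event of Lemma \ref{LL} (iii), with the parameters $(a,b,k)$ of that lemma equal to
\[
\big(T_\ell,\ \ \lambda_n+T_\ell^*,\ \ \lambda_n+\theta(x-vn)-\bar K_\ell-(K_\ell^*-\theta v\ell)\big).
\]
By \eqref{G} these lie in the required ranges, so this event has conditional probability at least $c/\ell$.

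The remaining conditions concern $Q$, $\eta_j$ and $S_j$. They fail with conditional probability $O(\ell^{-2})$, by Lemma \ref{LL} (i), (A2), \eqref{ros} and the bound $S_\ell\ge v\ell/2$. Since the two ends are independent, the expectation in \eqref{ann} is at least
\[
c\,\ell^{-1}\ell^{(1-\rho)/2}\,\hE\big[q^{\rho-1};H\cap G_\ell\big]\,\hE\big[(q_n^*)^{\rho-1};H_n^*\cap G_n^*\big].
\]
Conditioning on $\xi$ shows that $\hE[q^{\rho-1};H\cap G_\ell]=\hE[q^\rho;H]$, and likewise for the other end. By \eqref{H1}, the last display is at least $c\,\ell^{-1/2-\rho/2-2\chi}=c\,\ell^{-\alpha-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} in Class III]
The upper bound is Lemma \ref{LU}. For the lower bound take $a=1$ in Lemma \ref{Llow}. The set $\mathcal I$ has at least $c\sqrt x$ elements, so
\begin{equation}\label{S3}
\PP(M>x)\ge\PP(\cS(x))\ge\frac1C\sum_{n\in\mathcal I}\PP\big(E_n\cap\cS_n(x)\big)\ge cx^{-\alpha}e^{-\gamma x}.
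\end{equation}
\end{proof}

\section{Proof of Theorem \ref{T1} in Classes I and II: tail probability of $M$}

Here $\rho=1$, $\gamma=\theta$ and $\chi=1/2$. Equations \eqref{mto}--\eqref{weight} remain valid. Let $\tau:=\min\{n:S_n>x\}$ and $\ell=\lfloor x/(2v)\rfloor$.

\begin{proof}[Proof of the upper bounds]
By \eqref{mto} and \eqref{tilt},
\begin{equation}\label{first}
\PP(\text{some line of descent first exceeds $x$ in generation }n)\le e^{-\gamma x}\,\hP(\tau=n).
\end{equation}
Summing over $n$ gives the bound in Class I.

In Class II, \eqref{mto} and \eqref{weight} give
\[
\PP(\cB(k,i))\le e^{-\gamma x-i^{1/3}}\,\hE\big[e^{T_k-u};\ T_k<u,\ \ T_{k-j}-T_k\ge-j^{1/3}\text{ for }j\le k\big],
\]
where $u-T_k=\theta S_k+K_{k+i}-K_k-\theta x-i^{1/3}$.

If $k<\ell$ and $i\le x/(4v)$, then $\hP(T_k<u)\le C_px^{-p}$ by \eqref{ros}. So, as in \eqref{small}, the terms with $k<\ell$ are negligible.

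For $k\ge\ell$, keep the barrier only for $j\le\ell$, and write $u-T_k=\theta S_{k-\ell}+U$. The barrier event and $U$ are independent of $S_{k-\ell}$, and their joint law does not depend on $k$. Lemma \ref{LL} (ii) and Lemma \ref{LP} (i) show that the sum over $k\ge\ell$ of the expectations is at most $C\ell^{-1/2}$. Summing over $i$ and using \eqref{cover} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $L'$ and $d'$ be large constants. Let $N$ count the particles $\omega$, of any generation $n$, such that $x<V(\omega)\le x+d'$, the line of $\omega$ stays in $[0,\infty)$, and its reversed steps \eqref{rev} satisfy
\begin{equation}\label{good}
T_j^*\ge j^{1/3}-L',\qquad K_j^*\ge-L',\qquad \eta_j^*\le L'+j^{1/4}\qquad(1\le j\le n).
\end{equation}
The renewal bound for $S$ shows that $\EE N<\infty$.

Let $\omega$ be counted, and condition on the environment and on the broods along its line. We bound the mean number of particles above $x$ in generations up to $n$. Since $\theta(V(\omega)-V(\omega_{n-j}))=K_j^*+T_j^*\ge j^{1/3}-2L'$, only a bounded number of ancestors of $\omega$ lie above $x$. For $0\le t<i\le n$, the siblings of $\omega_{n-i+1}$ have on average at most
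\[
\exp\big(u_{n-t}+\eta_i^*-T(\omega_{n-i})\big)\le\exp\big(\theta d'-K_t^*+\eta_i^*-T_i^*\big)\le Ce^{i^{1/4}-i^{1/3}}
\]
descendants above $x$ in generation $n-t$. This is summable over $t<i$ and $i\ge1$. Ordering each pair of counted particles by generation, we obtain $\EE N^2\le C\,\EE N$. Hence $\PP(\cS(x))\ge c\,\EE N$.

Now apply \eqref{mto} and \eqref{tilt}, reverse time, and keep only the term $n=\tau$. For this term the positivity of the line is automatic. We get
\[
\EE N\ge e^{-\gamma(x+d')}\,\hP\big(\Gamma,\ S_\tau\le x+d'\big),
\]
where $\Gamma$ is the event that $(-T,K,\eta)$ satisfies \eqref{good} up to time $\tau$. By Lorden's inequality \cite{Lo}, the mean overshoot of $S$ over any non-negative level is at most $\hE(X_1^+)^2/v$. So an overshoot exceeds $d'$ with probability at most $C/d'$.

In Class I, $-T$ has positive drift. By (A1), either $K$ has positive drift or $K\equiv0$. By (A2), almost surely $\eta_j\le j^{1/4}$ for all large $j$. So $\hP(\Gamma)\ge3/4$ for large $L'$, and a large $d'$ gives $\EE N\ge ce^{-\gamma x}$.

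In Class II, the event $G_\ell$ for $-T$ has probability at least $c\ell^{-1/2}$, by Lemma \ref{LP} (ii). On this event, for large $L'$ and $x$, the inequalities \eqref{good} hold up to time $\ell$, and
\[
\tau>\ell,\qquad -T_\ell\ge\sqrt\ell,\qquad K_\ell\ge\theta v\ell/2,\qquad S_\ell\ge0 .
\]
By Donsker's theorem, with conditional probability at least $c_3>0$, the walk $-T$ stays above $\sqrt\ell/2$ on $[\ell,4\ell]$. With conditional probability $1-o(1)$, we have $\tau\le4\ell$ and the conditions on $K$ and $\eta$ hold on $[\ell,4\ell]$. Choosing $d'$ with $C/d'<c_3/2$ gives $\EE N\ge cx^{-1/2}e^{-\gamma x}$.
\end{proof}

Together with \eqref{S3}, we have shown that in all three classes
\begin{equation}\label{S}
\PP(\cS(x))\asymp\PP(M>x),
\end{equation}
where $y_0>0$ is arbitrary in Classes I and II.

\section{Proof of Theorems \ref{T3} and \ref{T4}: tail probabilities of $R_n$, $M_n$, $M^{(0,\infty)}$ and $M_n^{(0,\infty)}$}

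For $\varepsilon>0$, let $\mathcal D_\varepsilon(x)$ be the event that some line of descent first exceeds $x$ in a generation $n$ with $|n-x/v|>\varepsilon x$. We claim that
\begin{equation}\label{time}
\PP(\mathcal D_\varepsilon(x))\le C_{p,\varepsilon}\,x^{-p}e^{-\gamma x}.
\end{equation}
In Classes I and II this follows from \eqref{first} and \eqref{ros}. In Class III, \eqref{tilt} and \eqref{doob} give
\[
\PP(R_n>x)\le e^{-\gamma x}\,\hE\psi(K_n-\theta x).
\]
For the generations in question, $|vn-x|\ge c_\varepsilon(n+x)$. By \eqref{ros}, the last expectation is then at most $C_{p,\varepsilon}(n+x)^{-p-1}$. Summing over $n$ proves \eqref{time}.

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Put $x=cn$. If $c>v$, then $\{M_n>cn\}\subset\mathcal D_\varepsilon(x)$ for small $\varepsilon$. If $c<v$, then $\{M_n\le cn<M\}\subset\mathcal D_\varepsilon(x)$ for small $\varepsilon$. By \eqref{time} and Theorem \ref{T1}, $\PP(\mathcal D_\varepsilon(x))=o(\PP(M>x))$, and both claims follow.

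(ii) Since $\cS_n(x)\subset\{R_n>x\}$, this is contained in Lemmas \ref{LU} and \ref{Llow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T1},
\[
\PP_{\delta_y}(M^{(0,\infty)}>x)\le\PP(M>x-y)\le C\,\PP(M>x).
\]
Since $v>0$, there is a $\delta>0$ with $\PP(R_1>\delta)>0$. Follow the rightmost child for $k=\lceil y_0/\delta\rceil$ generations. With probability at least $\PP(R_1>\delta)^k$, this leads along an increasing path to a particle above $y_0$. Under the annealed law, its descendants form an independent translated copy of the whole process. Therefore
\[
\PP_{\delta_y}(M^{(0,\infty)}>x)\ge\PP(R_1>\delta)^k\,\PP(\cS(x)),
\]
and \eqref{S} gives the first assertion.

For the second, put $x=cn-y$ and translate the process by $-y$. For small $\varepsilon$ and large $n$, the event $\mathcal D_\varepsilon(x)$ contains $\{M_n^{(0,\infty)}>cn\}$ if $c>v$, and it contains $\{M_n^{(0,\infty)}\le cn<M^{(0,\infty)}\}$ if $c<v$. The conclusion follows from \eqref{time} and the first assertion.
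\end{proof}

\end{document}
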